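\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Short proofs for induced Minkowski norms and Hessian isometries]{Short proofs for Minkowski norms and Hessian isometries induced by an isoparametric foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an isoparametric foliation of the unit sphere with $d$ principal curvatures. M. Xu characterized the Minkowski norms which are constant on its leaves, and described the Hessian isometries between them which preserve the orientation and fix the spherical $\xi$-coordinates. For $d>2$, such an isometry is glued from positive multiples of the identity and of the Legendre transformation. We give a short proof of this theorem. The isometry preserves the values, on $d$ lines, of a binary quadratic form whose linear factors are the position vector and its Legendre transform. Three lines determine the form, so up to scale the two factors are either kept or exchanged. This observation replaces the analysis of an ODE system. We prove all the preparatory results from one formula for the Hessian metric. The same formula gives Xu's two byproducts, the isoparametric foliation on the indicatrix and a case of Laugwitz Conjecture.
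\end{abstract}
\maketitle

\section{Introduction}

Isoparametric foliations on the unit sphere $S^{n-1}(1)\subset\R^n$ (we assume $n>2$) go back to E. Cartan \cite{Ca}, and their general structure was found by H.F. M\"unzner \cite{Mu}. Following his work with V. Matveev \cite{XM}, M. Xu \cite{Xu} brought them into the Hessian geometry of Minkowski norms. The purpose of this paper is to give a simpler proof of his main result, Theorem E below, including Theorems A and D on which it rests. His Theorems B and C take little extra work, so we prove them too. The letters are those of \cite{Xu}.

Recall that a {\it Minkowski norm} is a positively 1-homogeneous function $F$ on $\R^n$, smooth and positive away from $0$, for which $E=\tfrac12F^2$ has a positive definite Hessian $g=\dd^2E$ on $\R^n\backslash\{0\}$. We call $g$ the {\it Hessian metric}, $S_F=\{F=1\}$ the {\it indicatrix}, and the Euclidean gradient map $\nabla E$ the {\it Legendre transformation} of $F$.

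Fix an isoparametric foliation $M_t$ with $d$ principal curvatures, where $t\in[0,\tfrac\pi d]$ is the distance to the focal submanifold $M_0$. A point $x$ outside the cones over $M_0$ and $M_{\pi/d}$ has {\it spherical coordinates} $(r,t,\xi)$. Here $r=|x|$, $x/r\in M_t$, and $\xi\in M_{\pi/2d}$ labels the normal geodesic segment from $M_0$ to $M_{\pi/d}$ through $x/r$. A Minkowski norm is {\it induced by $M_t$} if it has the form $F=r\sqrt{2f(t)}$. On $\R^2$ we write $(r,t)$ for the polar coordinates, and $D_{2d}$ for the group generated by $t\mapsto-t$ and $t\mapsto t+\tfrac{2\pi}d$.
\medskip

\noindent{\bf Theorem A.}\ \ {\it For a positive function $f$ on $[0,\tfrac\pi d]$, the following are equivalent:
\begin{enumerate}
\item $F=r\sqrt{2f(t)}$ is a Minkowski norm on $\R^n$;
\item $f$ has a smooth $D_{2d}$-invariant extension to $\R/2\pi\mathbb Z$ with $2ff''-f'^2+4f^2>0$;
\item for the $D_{2d}$-invariant extension of $f$, $\ol F=r\sqrt{2f(t)}$ is a Minkowski norm on $\R^2$.
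\end{enumerate}}
\medskip

\noindent{\bf Theorem B.}\ \ {\it If $F$ is induced by $M_t$, then the sets $N_t=S_F\cap\R_{>0}M_t$ form an isoparametric foliation of $(S_F,g)$.}
\medskip

\noindent{\bf Theorem C.}\ \ {\it If $F$ is induced by $M_t$ and $g$ is flat, then $F$ is Euclidean.}
\medskip

A {\it Hessian isometry} from $F_1$ to $F_2$ is a diffeomorphism $\Phi$ of $\R^n\backslash\{0\}$ with $\Phi^*g_2=g_1$. It has the {\it (d)-property} for an orthogonal decomposition $\R^n=\mathbf V'+\mathbf V''$ if
$$(g_1)_x(x'',x)=(g_2)_{\Phi(x)}(\Phi(x)'',\Phi(x))\quad\mbox{for all }x\neq0,$$
where $x''$ denotes the $\mathbf V''$-component of $x$. For $0\leq k\leq d-1$, put $v_k=(\sin\tfrac{k\pi}d,\cos\tfrac{k\pi}d)\in\R^2$ and
$$K_f=\frac{f''}{2f}-\frac{f'^2}{4f^2}+1,\qquad
W_{f,k}=\sin^2(t+\tfrac{k\pi}d)+\frac{f'}{2f}\sin(t+\tfrac{k\pi}d)\cos(t+\tfrac{k\pi}d).$$

\noindent{\bf Theorem D.}\ \ {\it Restriction to a normal plane and presentation in coordinates give bijections between the following three sets:
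\begin{enumerate}
\item triples $(F_1,F_2,\Phi)$, where the Minkowski norms $F_i$ are induced by $M_t$, and $\Phi$ is an orientation preserving Hessian isometry from $F_1$ to $F_2$ fixing the spherical $\xi$-coordinates;
\item triples $(f,h,\theta)$, where $f$ and $h$ satisfy (2) of Theorem A, $\theta$ is an orientation preserving $D_{2d}$-equivariant diffeomorphism of $\R/2\pi\mathbb Z$ fixing all multiples of $\tfrac\pi d$, and
\begin{align}
K_f(t)&=\theta'(t)^2K_h(\theta(t)),\label{ode1}\\
W_{f,k}(t)&=W_{h,k}(\theta(t)),\qquad 0\leq k\leq d-1;\label{ode2}
\end{align}
\item triples $(\ol F_1,\ol F_2,\ol\Phi)$, where the $\ol F_i$ are $D_{2d}$-invariant Minkowski norms on $\R^2$, and $\ol\Phi$ is an orientation preserving $D_{2d}$-equivariant Hessian isometry from $\ol F_1$ to $\ol F_2$, which preserves each ray with $t\in\tfrac\pi d\mathbb Z$ and has the (d)-property for each decomposition $\R^2=v_k^\perp+\R v_k$.
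\end{enumerate}}
\medskip

\noindent{\bf Theorem E.}\ \ {\it Let $d>2$, and let $(F_1,F_2,\Phi)$ be as in (1) of Theorem D. Then $\R^n\backslash\{0\}$ has an open dense subset, which is a union of cones $\R_{>0}M_t$, such that on each of its components either $\Phi(x)=cx$ or $\Phi(x)=c\nabla E_1(x)$, with a constant $c>0$. Moreover, $\Phi$ has the (d)-property for all orthogonal decompositions of $\R^n$.}
\medskip

We have stated Theorems D and E with the precise conclusions of Theorems 5.3, 5.6 and 7.2 in \cite{Xu}.

The proof of Theorem E in \cite{Xu} uses the ODE method of \cite{XM}. It eliminates $h$ from (\ref{ode1}) and (\ref{ode2}), solves a quadratic equation for $\theta'$, separates cases by its discriminant, and integrates both branches. A further ODE is then solved to cut down the resulting families of maps. None of these steps is needed here. Equation (\ref{ode2}) says that $\ol\Phi$ preserves the values of the quadratic form
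$$v\mapsto\ip zv\ip{\nabla\ol E(z)}v$$
at $v_0,\dots,v_{d-1}$. When $d>2$, it therefore preserves the form itself, and Theorem E follows by comparing linear factors. As a consequence, (\ref{ode1}) is redundant for $d>2$ (Corollary \ref{cor}).

The preparation is shorter as well. Theorems A, D and E need no local frames or Levi-Civita connections, and strong convexity along the focal cones follows by continuity from a uniform bound. Beyond textbook Riemannian geometry, we use only M\"unzner's structure theory, which \cite{Xu} also starts from, and Whitney's theorem on even functions. Both are stated in Section 2.

Several ingredients have earlier sources. Lemma \ref{hess} is a frame-free form of Lemma 3.4 in \cite{Xu}, and it is analogous to the Hessian formula for spectral functions \cite{LS}. The reflection argument for Theorem A is familiar from Davis' theorem on convex spectral functions \cite{Da,Ri}. For polar representations, and so for homogeneous $M_t$, the equivalence of (1) and (3) in Theorem A appears in \cite{Ly}, where a Euclidean summand is split off as in our proof. Theorem C is a case of Laugwitz Conjecture \cite{La}. In \cite{Xu} it is deduced from Brickell's theorem \cite{Br}, from \cite{XM}, and from Cartan's classification for $d=3$. We avoid these by combining the Jacobi equation with an identity which M. Li and K. Liu use for norms with a circle symmetry \cite[Section 6.1]{LL}. A much longer proof of the whole conjecture for $n\geq4$ is given in the recent preprint \cite{Rig}, which we do not use.

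Section 2 sets up the spherical coordinates. Section 3 computes the Hessian metric and proves Theorems A and B. Sections 4, 5 and 6 prove Theorems C, D and E respectively. A reader interested only in Theorem E may skip Sections \ref{secB} and \ref{secC}.

\section{Spherical coordinates and normal planes}

\subsection{Structure of an isoparametric foliation}
Put $t_0=\tfrac\pi{2d}$ and $M=M_{t_0}$. Let $\nu$ be the unit normal field of $M$ in $S^{n-1}(1)$ pointing towards increasing $t$, and let
$$\gamma_\xi(t)=\cos(t-t_0)\,\xi+\sin(t-t_0)\,\nu(\xi),\qquad\xi\in M,\ t\in\R,$$
be the normal geodesics. We use the following classical facts (see \cite{Mu} or \cite[Chapter 3]{CR}).
\begin{enumerate}
\item[(M1)] $M$ is connected. The map $(t,\xi)\mapsto\gamma_\xi(t)$ sends $\{t\}\times M$ onto $M_t$ for $t\in[0,\tfrac\pi d]$, and it is a diffeomorphism from $(0,\tfrac\pi d)\times M$ onto $S^{n-1}(1)\backslash(M_0\cup M_{\pi/d})$.
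\item[(M2)] There is a homogeneous polynomial $P$ of degree $d$ on $\R^n$ with $P(\gamma_\xi(t))=\cos(td)$ for all $\xi\in M$ and $t\in\R$.
\item[(M3)] $TM$ is the orthogonal sum of nonzero subbundles $\mathcal D_0,\dots,\mathcal D_{d-1}$, with $\dd\nu=\cot(t_0+\tfrac{k\pi}d)\,\mathrm{Id}$ on $\mathcal D_k$.
\end{enumerate}

\subsection{Spherical coordinates}
For $z=(r\cos t,r\sin t)\in\R^2$ and $\xi\in M$, define
$$\Psi(z,\xi)=\iota_\xi z=r\gamma_\xi(t).$$
Each $\iota_\xi$ is a linear isometry from $\R^2$ onto the {\it normal plane} $\mathbf V_\xi=(T_\xi M)^\perp$, and these planes cover $\R^n$. Let $C\subset\R^2$ be the open sector $0<t<\tfrac\pi d$. By (M1), $\Psi$ identifies $C\times M$ with the open dense subset $\Omega\subset\R^n$ on which the spherical coordinates are defined.

We note that
\begin{equation}\label{weyl}
\mbox{for }w\in D_{2d}\mbox{ and }\xi\in M,\mbox{ there is }\xi'\in M\mbox{ with }\iota_\xi\circ w=\iota_{\xi'}.
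\end{equation}
Indeed, $P=\cos(td)$ along the unit speed great circle $t\mapsto\gamma_\xi(w(t))$. So at $t_0$ this circle passes through a point $\xi'\in M$, and $P$ has derivative $-d$ along it. The spherical gradient of $P$ at $\xi'$ is $-d\cdot\nu(\xi')$, so the velocity of the circle is $\nu(\xi')$.

The linear forms
$$\lambda_k(z)=\ip z{v_k}=r\sin(t+\tfrac{k\pi}d),\qquad0\leq k\leq d-1,$$
are positive on $C$. Their kernels are the $d$ mirrors of the reflections in $D_{2d}$, so this group permutes the $\lambda_k$ up to sign. Put $b_k=\sin(t_0+\tfrac{k\pi}d)>0$. By (M3) and the addition formula for the sine, at every $(z,\xi)\in\R^2\times M$ we have
\begin{equation}\label{dpsi}
\dd\Psi(u,X)=\iota_\xi u+\sum_{k}\frac{\lambda_k(z)}{b_k}X_k,
\end{equation}
where $u\in\R^2$ and $X_k$ is the $\mathcal D_k$-component of $X\in T_\xi M$. The summands are mutually orthogonal.

\subsection{Lifting from a normal plane}

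\begin{lemma}\label{lift}
\begin{enumerate}
\item Every smooth $D_{2d}$-invariant function $f(t)$ equals $\psi(\cos(td))$ for a smooth function $\psi$ on $[-1,1]$. Hence $\tilde f(x)=\psi(P(x)/|x|^d)$ is smooth on $\R^n\backslash\{0\}$, and $\tilde f(\iota_\xi z)=f(t)$.
\item If $U$ is a smooth function on $\R^n\backslash\{0\}$ and $\ol U=U\circ\iota_\xi$ does not depend on $\xi$, then $\nabla U\circ\iota_\xi=\iota_\xi\circ\nabla\ol U$.
\item If $\ol\Phi:\R^2\backslash\{0\}\to\R^2$ is smooth, positively 1-homogeneous and $D_{2d}$-equivariant, then there is a unique smooth map $\Phi:\R^n\backslash\{0\}\to\R^n$ with $\Phi\circ\iota_\xi=\iota_\xi\circ\ol\Phi$ for all $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only the smoothness of $\psi$ at $\pm1$ is in question. Whitney's theorem \cite{Wh} says that a smooth even function of $t$ is a smooth function of $t^2$. Near $t=0$, $t^2$ is a smooth function of $\cos(td)$, so $\psi$ is smooth at $1$. The same argument applies at $-1$, since $f$ is also even about $\tfrac\pi d$.

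(2) Differentiating $U(\Psi(z,\xi))=\ol U(z)$ in $\xi$, we see from (\ref{dpsi}) that $\nabla U(\iota_\xi z)\in\mathbf V_\xi$ when no $\lambda_k(z)$ vanishes. By continuity this holds for all $z\neq0$, and the claim follows.

(3) Write $\ol\Phi(z)=\alpha(t)z+\beta(t)r^2\nabla t$. By equivariance, $\alpha$ is invariant, while $\beta$ is odd and $\tfrac{2\pi}d$-periodic. So a primitive $\eta$ of $\beta$ is invariant. By (1) and (2), the map $\Phi(x)=\tilde\alpha(x)x+|x|^2\nabla\tilde\eta(x)$ is as required. It is unique because the normal planes cover $\R^n$.
\end{proof}

\section{Induced Minkowski norm and its Hessian metric}

\subsection{A formula for the Hessian metric}
The Hessian of any function $E$ can be written as $\dd^2E=\ip{\dd x}{\dd(\nabla E)}$. For a Minkowski norm, Euler's theorem also gives
\begin{equation}\label{euler}
\ip x{\nabla E}=F^2,\qquad \dd E=\ip{\nabla E}{\dd x}=\ip x{\dd(\nabla E)}=g_x(\cdot,x).
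\end{equation}
Let $\sigma_k$ be the quadratic form $X\mapsto|X_k|^2/b_k^2$ on $TM$.

\begin{lemma}\label{hess}
Let $f$ be smooth and $D_{2d}$-invariant. Put $E=|x|^2\tilde f$, $\ol E=r^2f(t)$ and $p=\nabla\ol E(z)$. Then on $\Omega=C\times M$,
\begin{equation}\label{metric}
\dd^2E=\dd^2\ol E+\sum_k\lambda_k(z)\lambda_k(p)\,\sigma_k.
\end{equation}
In particular, taking $f=\tfrac12$, the Euclidean metric is $g^{\mathrm{st}}=|\dd z|^2+\sum_k\lambda_k(z)^2\sigma_k$.
\end{lemma}

\begin{proof}
If $x=\Psi(z,\xi)$, then $\nabla E(x)=\Psi(p,\xi)$ by Lemma \ref{lift}(2). Differentiate both expressions by (\ref{dpsi}) and take the inner product.
\end{proof}

\subsection{Proof of Theorem A}
In polar coordinates,
\begin{equation}\label{polar}
\dd^2\ol E=2f\,\dd r^2+2f'\,\dd r\,(r\dd t)+(f''+2f)(r\dd t)^2.
\end{equation}
Since $f>0$, this form is positive definite exactly when $2ff''-f'^2+4f^2>0$. So (2) and (3) are equivalent. Also (1) implies (3), because $\ol F=F\circ\iota_\xi$ by (\ref{weyl}).

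Assume (3). By Lemma \ref{lift}(1), $F$ is smooth away from $0$. By homogeneity and compactness, there is $m>0$ with $\dd^2\ol E\geq m|\dd z|^2$ on $\R^2\backslash\{0\}$. Then $\ol E-\tfrac m2|z|^2$ is convex along all lines missing the origin, and by continuity along all lines. On a line parallel to $v_k$ it is an even function of $\lambda_k$, so it is nondecreasing where $\lambda_k>0$. This means that
\begin{equation}\label{mono}
\lambda_k(p)\geq m\lambda_k(z)>0\qquad\mbox{for }z\in C.
\end{equation}
Now Lemma \ref{hess} gives $\dd^2E\geq m\,g^{\mathrm{st}}$ on $\Omega$. By continuity the same bound holds on $\R^n\backslash\{0\}$, which proves (1).\ \rule{0.5em}{0.5em}

\subsection{Foliation on the indicatrix and proof of Theorem B}\label{secB}
Parametrize the arc $0\leq t\leq\tfrac\pi d$ of $S_{\ol F}$ as $z(s)$, $0\leq s\leq\ell$, where $s$ is the arc length for $\ol g=\dd^2\ol E$, measured from $t=0$. By (\ref{metric}), the metric on $S_F\cap\Omega=(0,\ell)\times M$ is
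\begin{equation}\label{warp}
g=\dd s^2+\sum_k\rho_k(s)^2\sigma_k,\qquad\rho_k=\sqrt{\lambda_k(z)\lambda_k(p)}.
\end{equation}
Its volume element is $J(s)\,\dd s$ times a fixed volume element of $M$, where $J=\prod_k\rho_k^{\mathrm{rank}\,\mathcal D_k}$.

The function $\tau=P/|x|^d$ is smooth on $S_F$, and its level sets are the $N_t$. On $S_F\cap\Omega$ it is a function of $s$ with $\tau'\neq0$, so
$$|\mathrm{grad}\,\tau|_g^2=\tau'^2,\qquad\Delta\tau=(J\tau')'/J.$$
Both functions are therefore constant on each $N_t$, including $N_0$ and $N_{\pi/d}$ by continuity. By Lemma \ref{lift}(1), applied to their restrictions to a normal plane, they are smooth functions of $\tau$. Thus $\tau$ is an isoparametric function.\ \rule{0.5em}{0.5em}

\section{Hessian isometry and flat Hessian metric}

\subsection{Homogeneity of a Hessian isometry}
The next lemma is well known (see \cite[Section 1.1]{XM}). It holds for all Minkowski norms, including those on $\R^2$.

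\begin{lemma}\label{homog}
A Hessian isometry $\Phi$ from $F_1$ to $F_2$ satisfies $F_2\circ\Phi=F_1$ and is positively 1-homogeneous.
\end{lemma}

\begin{proof}
By (\ref{euler}), the $g$-gradient of $E$ is the position vector field $x$, and $|\dd F|_g=1$. So a curve which starts at $x$ and leaves every compact subset of $\R^n\backslash\{0\}$ has length at least $F(x)$. The segment towards $0$ has exactly this length. Hence the Riemannian metric determines $F$, and $F_2\circ\Phi=F_1$. It follows that $\Phi$ intertwines the gradient flows of $E_1$ and $E_2$, both of which are $x\mapsto e^sx$.
\end{proof}

\subsection{Proof of Theorem C}\label{secC}
By (\ref{euler}) and homogeneity, $g=\dd F^2+F^2g|_{S_F}$ is a cone metric. As it is flat, $S_F$ has constant curvature $1$. The $s$-curves in (\ref{warp}) are geodesics, so a fixed nonzero $X\in\mathcal D_0$ defines a Jacobi field along one of them. Put $\rho=\rho_0$. By Koszul's formula, the covariant derivative of this field is $(\rho'/\rho)X$. So the Jacobi equation reads $\rho''+\rho=0$, and $\rho^2+\rho'^2$ is constant.

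Write $z=(z_1,z_2)$ and $p=(p_1,p_2)$, so that $\rho^2=z_2p_2$. By (\ref{euler}) and the choice of $s$, the bases $(z,z')$ and $(p,p')$ of $\R^2$ are dual to each other. Hence $(0,1)=p_2z+p_2'z'$, and
\begin{equation}\label{dual}
z_2p_2+z_2'p_2'=1.
\end{equation}
At $s=0$ we have $z_2=0$, and $p_2=0$ by symmetry. So (\ref{dual}) shows that $\mu=p_2/z_2$, which is positive on $(0,\ell)$, extends smoothly to $s=0$ with $\mu(0)>0$. Substituting $z_2=\rho\mu^{-1/2}$ and $p_2=\rho\mu^{1/2}$ in (\ref{dual}), we get (compare \cite[Section 6.1]{LL})
$$\rho^2+\rho'^2=1+\Big(\frac{\rho\mu'}{2\mu}\Big)^2.$$
The left side is constant, and the right side tends to $1$ as $s\to0$. Therefore $\mu$ is constant.

By homogeneity, $\partial\ol E/\partial z_2=\mu z_2$ on the convex sector $C$. So there $\ol E-\tfrac\mu2z_2^2$ is a smooth positively 2-homogeneous function of $z_1$ alone, that is, a multiple of $z_1^2$. Thus $f=A+B\cos2t$ on $[0,\tfrac\pi d]$ for some constants $A$ and $B$. If $d>2$, then $f'(\tfrac\pi d)=0$ forces $B=0$, and $E=A|x|^2$. If $d=2$, then $E=A|x|^2+BP$. If $d=1$, then $E=(A-B)|x|^2+2BP^2$. In each case $E$ is a quadratic form.\ \rule{0.5em}{0.5em}

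\section{Hessian isometry fixing the spherical $\xi$-coordinates}

This section proves Theorem D. By Theorem A, the pairs $(F_1,F_2)$, $(f,h)$ and $(\ol F_1,\ol F_2)$ determine each other, so we fix them and compare the maps. As in \cite{Xu}, $\Phi$ {\it fixes the spherical $\xi$-coordinates} if it preserves $\Omega=C\times M$ and has the form $(z,\xi)\mapsto(\varphi(z,\xi),\xi)$ there.

\subsection{Description by the (d)-property}
For a diffeomorphism $\ol\Phi$ of $\R^2\backslash\{0\}$, we use from now on the notation
$$y=\ol\Phi(z),\qquad p=\nabla\ol E_1(z),\qquad q=\nabla\ol E_2(y).$$
By (\ref{euler}), the (d)-properties in (3) of Theorem D are the equalities
\begin{equation}\label{dprop}
\lambda_k(z)\lambda_k(p)=\lambda_k(y)\lambda_k(q),\qquad0\leq k\leq d-1.
\end{equation}

\begin{lemma}\label{crit}
Let $\Phi$ and $\ol\Phi$ be diffeomorphisms of $\R^n\backslash\{0\}$ and $\R^2\backslash\{0\}$ with $\Phi\circ\iota_\xi=\iota_\xi\circ\ol\Phi$ for all $\xi$. Suppose $\ol\Phi$ is $D_{2d}$-equivariant and $\ol\Phi(C)=C$. Then $\Phi$ preserves the orientation if and only if $\ol\Phi$ does, and $\Phi$ is a Hessian isometry if and only if $\ol\Phi$ is a Hessian isometry satisfying (\ref{dprop}).
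\end{lemma}

\begin{proof}
On $C\times M$ we have $\Phi=\ol\Phi\times\mathrm{id}$, which gives the first claim. By (\ref{metric}), $\Phi^*g_2=g_1$ holds on $\Omega$ if and only if $\ol\Phi{}^*\ol g_2=\ol g_1$ and (\ref{dprop}) hold on $C$. The condition on $\Omega$ extends to $\R^n\backslash\{0\}$ by continuity. Those on $C$ extend to $\R^2\backslash\{0\}$ by equivariance and continuity.
\end{proof}

Let $\Phi$ be as in (1) of Theorem D. Its differential preserves the distribution $TC$ on $C\times M$. By (\ref{metric}), the orthogonal complement of $TC$ is $TM$ for both metrics, so $TM$ is preserved too. As $M$ is connected, $\varphi=\varphi(z)$ does not depend on $\xi$. Then (\ref{weyl}) gives
$$\Phi(\iota_\xi wz)=\iota_\xi w\varphi(z)\qquad\mbox{for }z\in C,\ w\in D_{2d},\ \xi\in M.$$
The sectors $wC$ have dense union. So $\Phi$ restricts to a diffeomorphism of each $\mathbf V_\xi\backslash\{0\}$, and $\ol\Phi=\iota_\xi^{-1}\circ\Phi\circ\iota_\xi$ is independent of $\xi$, is equivariant, and preserves each sector. By Lemma \ref{crit}, it is an orientation preserving Hessian isometry satisfying (\ref{dprop}). Being homogeneous and orientation preserving, it also preserves both boundary rays of each sector. So it is as in (3).

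Conversely, let $\ol\Phi$ be as in (3). It is homogeneous by Lemma \ref{homog}. It preserves the orientation and both boundary rays of $C$, so $\ol\Phi(C)=C$. By Lemma \ref{lift}(3), $\ol\Phi$ and its inverse lift uniquely to smooth maps, which are inverse to each other. By Lemma \ref{crit}, the lift of $\ol\Phi$ is as in (1). This establishes the bijection between (1) and (3).

\subsection{Description by the ODE system}
The positively 1-homogeneous diffeomorphisms of $\R^2\backslash\{0\}$ with $\ol F_2\circ\ol\Phi=\ol F_1$ are exactly the maps
$$(r,t)\mapsto\big(r\sqrt{f(t)/h(\theta(t))},\ \theta(t)\big),$$
where $\theta$ is a diffeomorphism of $\R/2\pi\mathbb Z$. By Lemma \ref{homog}, they include all Hessian isometries. The conditions on orientation, equivariance and rays in (3) translate into the corresponding conditions on $\theta$ in (2). From (\ref{polar}) and $p=2fz+f'r^2\nabla t$, we get
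$$\ol g_1=(\dd\ol F_1)^2+\ol F_1^2K_f\,\dd t^2,\qquad\lambda_k(z)\lambda_k(p)=\ol F_1^2\,W_{f,k},$$
and likewise for $\ol F_2$ and $h$. Hence $\ol\Phi{}^*\ol g_2=\ol g_1$ is equivalent to (\ref{ode1}), and (\ref{dprop}) is equivalent to (\ref{ode2}). This gives the bijection between (2) and (3), and Theorem D is proved.\ \rule{0.5em}{0.5em}

\section{Factorization and local description}

\subsection{Proof of Theorem E}
Let $\ol\Phi$ correspond to $\Phi$ by Theorem D. A nonzero quadratic form on $\R^2$ vanishes on at most two lines through $0$. The $d\geq3$ lines $\R v_k$ are distinct, so (\ref{dprop}) implies, for every $z\neq0$,
\begin{equation}\label{key}
\ip zv\ip pv=\ip yv\ip qv\qquad\mbox{for all }v\in\R^2.
\end{equation}
The four linear factors are nonzero. By unique factorization, $y$ is a multiple of $z$ or of $p$.

Let $C_2\subset C$ be the open conic set where $y$ is not a multiple of $z$, and let $C_1$ be the interior of $C\backslash C_2$. Their disjoint union is open and dense in $C$. Put $(u,u^*)=(z,p)$ on $C_1$, and $(u,u^*)=(p,z)$ on $C_2$. On both sets $y$ is a multiple of $u$, and cancelling $\ip uv$ in (\ref{key}) gives
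\begin{equation}\label{factor}
y=cu,\qquad q=c^{-1}u^*.
\end{equation}
The function $c=\lambda_0(y)/\lambda_0(u)$ is smooth and positive, by (\ref{mono}) and because $y\in C$. On both sets, (\ref{euler}) gives $\dd\ol E_1=\ip{u^*}{\dd u}$ and $\ip u{u^*}=\ol F_1^2$. Differentiating $\ol E_1(z)=\ol E_2(y)$, we obtain
$$\dd\ol E_1=\ip q{\dd y}=\ip{u^*}{\dd u}+\ip{u^*}u\frac{\dd c}c=\dd\ol E_1+\ol F_1^2\,\frac{\dd c}c.$$
So $c$ is locally constant. By Lemma \ref{lift}(2), on each component of the open dense set $\Psi((C_1\cup C_2)\times M)$ we have $\Phi(x)=cx$ or $\Phi(x)=c\nabla E_1(x)$. This is the first claim.

For the second claim, write a nonzero $x\in\R^n$ as $\iota_\xi z$. Then $\nabla E_1(x)$, $\Phi(x)$ and $\nabla E_2(\Phi(x))$ are the images of $p$, $y$ and $q$ under $\iota_\xi$. Applying (\ref{key}) to the orthogonal projection of any $v\in\R^n$ to $\mathbf V_\xi$, we get
$$\ip xv\ip{\nabla E_1(x)}v=\ip{\Phi(x)}v\ip{\nabla E_2(\Phi(x))}v.$$
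Summing over an orthonormal basis of $\mathbf V''$ gives $\ip{x''}{\nabla E_1(x)}=\ip{\Phi(x)''}{\nabla E_2(\Phi(x))}$. By (\ref{euler}), this is the (d)-property.\ \rule{0.5em}{0.5em}

\subsection{Consequences for the ODE system}

\begin{corollary}\label{cor}
When $d>2$, equation (\ref{ode1}) follows from the other conditions in (2) of Theorem D.
\end{corollary}

\begin{proof}
The other conditions give a homogeneous equivariant diffeomorphism $\ol\Phi$ satisfying $\ol\Phi(C)=C$, $\ol F_2\circ\ol\Phi=\ol F_1$ and (\ref{dprop}). Nothing else was used to obtain (\ref{factor}) with $c$ locally constant. So $\ol\Phi{}^*\ol g_2=\ip{\dd y}{\dd q}=\ip{\dd z}{\dd p}=\ol g_1$ on $C_1\cup C_2$, and then everywhere by equivariance and continuity.
\end{proof}

\begin{remark}\rm
On $C_1$ we have $\theta(t)=t$. On $C_2$, $\theta(t)$ is the polar angle of $p$, so
$$\theta(t)=\arccos\frac{2f\cos t-f'\sin t}{\sqrt{4f^2+f'^2}}.$$
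This recovers Theorem 7.4 of \cite{Xu}. The assumption $d>2$ entered only in the passage from (\ref{dprop}) to (\ref{key}), and it is necessary. For $d\leq2$ and distinct $a,b>0$, the map $(z_1,z_2)\mapsto(az_1,bz_2)$, from the standard Euclidean norm to its image, satisfies (3) of Theorem D but not (\ref{key}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Br} F. Brickell, A theorem on homogeneous functions, J. London Math. Soc. {\bf 42} (1967), 325--329.

\bibitem{Ca} E. Cartan, Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques, Math. Z. {\bf 45} (1939), 335--367.

\bibitem{CR} T.E. Cecil and P.J. Ryan, Geometry of Hypersurfaces, Springer, New York, 2015.

\bibitem{Da} C. Davis, All convex invariant functions of hermitian matrices, Arch. Math. {\bf 8} (1957), 276--278.

\bibitem{La} D. Laugwitz, Differentialgeometrie in Vektorr\"aumen, Vieweg, Braunschweig, 1965.

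\bibitem{LS} A.S. Lewis and H.S. Sendov, Twice differentiable spectral functions, SIAM J. Matrix Anal. Appl. {\bf 23} (2001), 368--386.

\bibitem{LL} M. Li and K. Liu, The angular Berwald quartic and volume growth on Landsberg manifolds, preprint (2026), arXiv:2612.02969.

\bibitem{Ly} A. Lytchak, Affine images of Riemannian manifolds, arXiv:1001.0804.

\bibitem{Mu} H.F. M\"unzner, Isoparametrische Hyperfl\"achen in Sph\"aren, I and II, Math. Ann. {\bf 251} (1980), 57--71, and {\bf 256} (1981), 215--232.

\bibitem{Rig} Rigidity of Minkowski norms with flat Hessian metrics, preprint (2026), arXiv:2612.09426.

\bibitem{Ri} I. Rivin, Another simple proof of a theorem of Chandler Davis, arXiv:math/0208223.

\bibitem{Wh} H. Whitney, Differentiable even functions, Duke Math. J. {\bf 10} (1943), 159--160.

\bibitem{Xu} M. Xu, Minkowski norm and Hessian isometry induced by an isoparametric foliation on the unit sphere, arXiv:2009.13779.

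\bibitem{XM} M. Xu and V.S. Matveev, Proof of Laugwitz Conjecture and Landsberg Unicorn Conjecture for Minkowski norms with $SO(k)\times SO(n-k)$-symmetry, arXiv:2007.15888.

\end{thebibliography}
\end{document}
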